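\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}

\title{Tight Inapproximability of\\ Bidirectional Scheduling on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ identical jobs that travel in both directions along a path of single-track segments. Disser, Klimm and L\"ubbecke proved that minimizing the total completion time, or equivalently the total waiting time, is $\NP$-hard. We show that it is $\NP$-hard even to approximate the total waiting time within a factor of $n^{1-\eps}$, and that minimizing the makespan is $\NP$-hard too. Both results hold for every fixed processing time and transit time that are not both zero. In the setting of the original theorem, with processing time $0$ and transit time $1$, our bound is tight up to the $\eps$, while the total completion time admits a PTAS on any number of segments. For a constant number of segments we give a polynomial algorithm for arbitrary transit times. If some opposing jobs may pass each other, the problem is $\NP$-hard already on three segments and with five compatibility types.
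\end{abstract}

\section{Introduction}

On a single-track railway line or in a narrow canal, vehicles with the same heading can follow each other closely, but oncoming vehicles can pass only at a siding. Disser, Klimm and L\"ubbecke~\cite{DKL} captured this situation in the \emph{bidirectional scheduling problem}. A path is divided into $m$ segments, and each of $n$ jobs has a release date and must travel between two given nodes. A job that enters segment~$i$ keeps out all other jobs for its \emph{processing time}, and it keeps out opposing jobs for a further \emph{transit time}~$\tau_i$. We are concerned with \emph{identical} jobs, which have a common processing time~$p$. In a more general version, certain pairs of opposing jobs are \emph{compatible} and may share a segment.

The main theorem of~\cite{DKL} states that minimizing the total waiting time, and hence the total completion time, is $\NP$-hard for $p=0$ and $\tau_i=1$. The reduction separates its two cases by a small additive term, and it uses an unbounded number of segments. It extends to $p=1$ if the transit time grows with the instance. This does not tell us how well the problem can be approximated, whether it is hard for fixed $p>0$ and fixed transit times, or whether many segments are needed for hardness. We address all three questions.

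\subsubsection*{Our results.}

Table~\ref{tab:results} compares our results with those of~\cite{DKL}. Our main result is that the total waiting time cannot be approximated within a factor of $n^{1-\eps}$ unless $\mathsf P=\NP$ (Section~\ref{sec:hard}). This holds without compatibilities and for every fixed pair $(p,\tau)\ne(0,0)$ of processing and transit time. The same construction shows that minimizing the makespan is $\NP$-hard. We reduce from \textsc{Vertex Cover} and store information in the parity of the time that a job has waited.

For $p=0$ and $\tau_i=1$ we give matching algorithms (Section~\ref{sec:ptas}). The total waiting time can be approximated within a factor of~$n$ and the makespan within an additive~$1$. The total completion time admits a polynomial time approximation scheme (PTAS), with $m$ part of the input.

We then turn to constant~$m$. The algorithm of~\cite{DKL} for this case allows constantly many compatibility types but needs bounded transit times. We show that without this bound the problem is $\NP$-hard on three segments (Section~\ref{sec:three}). Without compatibilities, however, it is polynomial for all processing and transit times (Section~\ref{sec:dp}).

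\begin{table}[tb]
\caption{Results for identical jobs. The last two rows refer to $\sum C_j$ and $\sum W_j$.}
\label{tab:results}
\centering\footnotesize
\begin{tabular}{@{}p{3.4cm}p{3.7cm}p{4.2cm}@{}}
\toprule
setting & shown in \cite{DKL} & this paper\\
\midrule
\multicolumn{3}{@{}l}{\bf $m$ arbitrary, no compatibilities}\\
$\sum W_j$, $(p,\tau)=(0,1)$ & $\NP$-hard & $n^{1-\eps}$-hard [Thm.~\ref{thm:main}],\newline $n$-approximable [Thm.~\ref{thm:ptas}]\\
$\sum C_j$, $(p,\tau)=(0,1)$ & $\NP$-hard & PTAS [Thm.~\ref{thm:ptas}]\\
$\sum W_j$, fixed $p>0$, $\tau$ & -- & $n^{1-\eps}$-hard [Thm.~\ref{thm:main}]\\
$C_{\max}$, fixed $(p,\tau)\neq(0,0)$ & -- & $\NP$-hard [Thm.~\ref{thm:main}]\\
\midrule
\multicolumn{3}{@{}l}{\bf $m$ constant, transit times unbounded}\\
no compatibilities & polynomial for $m=1$ & polynomial [Thm.~\ref{thm:dp}]\\
constantly many types & polynomial for $m=1$ & $\NP$-hard for $m=3$ [Thm.~\ref{thm:three}]\\
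\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Significance.}

Waiting time is the part of the cost that a dispatcher controls. In the setting of the original hardness theorem, no efficient algorithm has a substantially better guarantee for it than a timetable that reverses every segment in every step. The PTAS shows that a gap of this kind cannot be proved for the total completion time in that setting.

Our reduction never sends two jobs through a segment together. It therefore also covers $p=1$ and $\tau=0$, which is store-and-forward routing of unit packets on a path of half-duplex links.

We do not determine the approximability of the total completion time for $p>0$ and unbounded~$m$. The case of two segments with constantly many compatibility types also remains open.

\subsubsection*{Related work.}

The closest work is~\cite{DKL}. Besides the results above, it gives a PTAS for non-identical jobs on one segment, and it proves $\mathsf{APX}$-hardness on one segment for arbitrary compatibilities. A preprint version~\cite{DKLpre} states a PTAS for a constant number of segments. In Section~\ref{sec:three} we reuse three ideas of~\cite{DKL}: blocking a time slot with many copies of a job, synchronizing copies of the vertices of a \textsc{MaxCut} instance, and scaling time to pass from $p=0$ to $p=1$.

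Turning a missed deadline into a large cost by releasing many further jobs is a standard idea. Kellerer, Tautenhahn and Woeginger~\cite{KTW} used it to show that the total flow time of non-identical jobs on one machine is hard to approximate within $n^{1/2-\eps}$. Our deadline gadget is a version of this idea for identical jobs on a path.

Several special cases of single-track scheduling have been solved by dynamic programming. Zinder et al.~\cite{ZLMT} give polynomial algorithms for two stations with one siding between them. Harbering et al.~\cite{HRSS} minimize the makespan in pseudo-polynomial time for trains that cross a fixed number of blocks from end to end. Passchyn and Spieksma~\cite{PS} prove strong $\NP$-hardness for a sequence of two locks, where ships are served in batches and may differ in speed.

Minimizing the makespan in packet routing is hard on trees~\cite{PSW}. On a directed line, flow time objectives have been studied online by Antoniadis et al.~\cite{Ant} and by Boyar et al.~\cite{Boyar}. Fluschnik, Pucic and Renken~\cite{FPR} prove $\NP$-hardness on paths and stars for a related model, in which nodes have capacities and edges become impassable at given times. Our model has neither feature.

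\section{Preliminaries}

We use the model of~\cite{DKL}, restricted to identical jobs. Segment $i\in\{1,\dots,m\}$ joins the nodes $i-1$ and~$i$. Each job $j$ is \emph{rightbound} or \emph{leftbound}. It has a release date $r_j$ and a \emph{route} $M_j$ of consecutive segments. The numbers $p$, $\tau_i$ and $r_j$ are nonnegative integers. A \emph{schedule} assigns a start time $S_{ij}$ to each \emph{operation} $(i,j)$ with $i\in M_j$, and the operation ends at $C_{ij}=S_{ij}+p+\tau_i$. The schedule is \emph{feasible} under the following conditions.
\begin{enumerate}\itemsep0pt
\item The first operation of job $j$ does not start before $r_j$.
\item Each further operation of $j$ does not start before the previous one ends.
\item On each segment $i$, jobs of the same direction start at least $p$ apart.
\item On each segment $i$, opposing jobs start at least $p+\tau_i$ apart.
\end{enumerate}
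The \emph{completion time} $C_j$ is the end of the last operation of~$j$. The \emph{waiting time} is $W_j=C_j-r_j-\sum_{i\in M_j}(p+\tau_i)$, and the \emph{makespan} is $C_{\max}=\max_jC_j$. The objectives $\sum C_j$ and $\sum W_j$ have the same optimal schedules.

Only Section~\ref{sec:three} allows compatibilities. There, condition~4 is waived for the pairs of jobs that are compatible on segment~$i$. Two jobs of the same direction have the same \emph{compatibility type} if on every segment they are compatible with the same jobs.

Rounding all start times down preserves feasibility, because all data are integers. We may therefore restrict attention to integral schedules.

A \emph{unit instance} has $p=0$, $\tau_i=1$ for all $i$, and no compatibilities. In an integral schedule for such an instance, job $j$ is at a node $x_j(t)$ at every integer time $t\in[r_j,C_j]$. In each \emph{step} $[t,t+1]$ it either moves to the next node or waits. A \emph{cell} is a pair of a segment and a step. Conditions 3 and 4 then say that no cell is used by two opposing jobs. We call a feasible integral schedule \emph{exclusive} if no cell is used by two jobs at all.

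\begin{lemma}\label{lem:scale}
Let $\rho=p+\tau>0$. Obtain $I'$ from a unit instance $I$ by multiplying all release dates by $\rho$ and using processing time $p$ and transit time $\tau$.
\begin{enumerate}\itemsep0pt
\item[(a)] An exclusive schedule for $I$ yields a feasible schedule for $I'$ with $C'_j=\rho C_j$ and $W'_j=\rho W_j$ for all $j$.
\item[(b)] A feasible schedule for $I'$ yields a feasible integral schedule for $I$ with $C_j\le C'_j/\rho$ and $W_j\le W'_j/\rho$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), multiply all start times by $\rho$. Any two operations on a segment then start at least $\rho$ apart. For (b), divide all start times by $\rho$ and round down. This preserves conditions 1, 2 and 4, and condition 3 is void in~$I$.
\end{proof}

The longer proofs of the following sections are given in full in the appendix.

\section{Inapproximability of bidirectional scheduling}\label{sec:hard}

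We first show that the problem is hard to approximate even if all jobs have the same processing time, all segments have the same transit time, and both are constants.

\begin{theorem}\label{thm:main}
Fix integers $p,\tau\ge0$ with $\rho=p+\tau>0$, and consider instances without compatibilities in which $\tau_i=\tau$ for all $i$.
\begin{enumerate}\itemsep0pt
\item[(a)] For every $\eps\in(0,1/2)$, it is $\NP$-hard to decide whether the minimum total waiting time is at most $\rho n^{\eps}$ or at least $\rho n^{1-\eps}$.
\item[(b)] Minimizing the makespan is $\NP$-hard.
\end{enumerate}
Both statements hold even if all numbers are polynomially bounded.
\end{theorem}

Applying part (a) with $\eps/3$ in place of $\eps$ gives the following.

\begin{corollary}
For all fixed $(p,\tau)\neq(0,0)$, minimizing the total completion time is strongly $\NP$-hard. Unless $\mathsf P=\NP$, the total waiting time has no polynomial $n^{1-\eps}$-approximation algorithm for any $\eps>0$.
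\end{corollary}

By Lemma~\ref{lem:scale} it suffices to work with unit instances, provided that the good schedules we construct are exclusive. The parity of $t+x_j(t)$ stays the same when job $j$ moves and flips when it waits. Opposing jobs can pass each other only at a node, so their parities must agree when they pass.

We release rightbound and leftbound jobs far apart from each other, so that their trajectories form the rows and columns of a grid. A schedule then labels each crossing with a bit, and a job has to wait once for every change of the bit along its trajectory. We show that it is $\NP$-hard to find a labeling in which each row and each column stays within a given budget of changes.

For the makespan, the budgets can be expressed by the lengths of the routes. For the waiting time, we end every route with a \emph{deadline gadget} of $2L$ opposing jobs, which are released just behind the latest permitted trajectory. A job that keeps its budget meets none of them. A job that exceeds its budget must cross $\Omega(L)$ pairs of jobs with different parities, and each pair makes some job wait. The penalty is thus linear in the size of the gadget, which leads to the factor $n^{1-\eps}$. The details are in Appendix~\ref{app:hard}.

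\section{A PTAS for any number of segments}\label{sec:ptas}

For unit instances, Theorem~\ref{thm:main} is essentially best possible, and its gap does not carry over to the total completion time.

\begin{theorem}\label{thm:ptas}
For unit instances, the total waiting time can be approximated within a factor of $n$ and the makespan within an additive $1$ in polynomial time. The total completion time can be approximated within a factor of $1+\eps$ in time $2^{O(1/\eps^2)}$ times a polynomial.
\end{theorem}
\begin{proof}
Suppose that every cell is opened for one direction, and that each job moves whenever its next cell is open for it. This gives a feasible schedule. The \emph{alternating rule} opens segment $i$ in step $[t,t+1]$ for rightbound jobs if $i+t$ is even, and for leftbound jobs otherwise. Under this rule a job waits at most one step and then never again, because $i+t$ keeps its parity while the job moves. This proves the claim on the makespan. It also gives $\sum W_j\le n$. If the schedule in which no job waits is feasible, we output it. Otherwise the optimal total waiting time is at least~$1$, and the alternating rule is an $n$-approximation.

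Now let $K=\lceil1/\eps\rceil$. A \emph{table} chooses a direction for each cell in the first $K$ steps. From time $K$ on we use the alternating rule. Take an optimal integral schedule with completion times $C^*_j$, and a table that agrees with it on the cells that it uses. By induction on $t\le K$, each job has come at least as far at time $t$ as in the optimal schedule. So a job with $C_j^*\le K$ is not delayed. Every other job waits at most once after time $K$, and thus it completes by $C_j^*+1\le(1+\eps)C_j^*$.

It remains to find the best table. A table consists of one string of $K$ bits per segment. A job moves at most $K$ times before time $K$, so its completion time is an easily computed function of the strings of at most $K$ consecutive segments. We minimize the sum of these functions by a dynamic program along the path that remembers the last $K$ strings. It has at most $2^{K^2}$ states per segment.
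\end{proof}

\section{Hardness of restricted compatibilities}\label{sec:three}

The reduction of Section~\ref{sec:hard} needs many segments. We now show that three are enough if the middle segment has two tracks and a few compatibility types are allowed.

\begin{theorem}\label{thm:three}
Minimizing the total completion time is strongly $\NP$-hard for $m=3$, $p=0$, $\tau_1=\tau_3=1$ and at most five compatibility types, even if all opposing jobs are compatible on segment~$2$.
\end{theorem}

We reduce from \textsc{MaxCut} and use the long middle segment as a memory. The side of a vertex is stored as the direction of one time slot on an outer segment. Jobs in transit copy it back and forth between the two ends of the path. We keep two copies of each vertex, and the second copies drift by one time step on every trip. In this way the slots of any two vertices eventually line up, and at that moment we charge for the edge between them. The proof is in Appendix~\ref{app:three}, together with the following extension.

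\begin{corollary}\label{cor:three}
Minimizing the total completion time is strongly $\NP$-hard for $m=3$, $p=1$ and at most five compatibility types.
\end{corollary}

So the bound on the transit times in \cite[Theorem~6]{DKL} cannot be dropped unless $\mathsf P=\NP$.

\section{A dynamic program for arbitrary transit times}\label{sec:dp}

Without compatibilities, long segments do not make the problem hard.

\begin{theorem}\label{thm:dp}
Without compatibilities and for constant $m$, the total completion time and the makespan can be minimized with $n^{O(m^3)}$ arithmetic operations, for arbitrary $p$ and $\tau_1,\dots,\tau_m$.
\end{theorem}

The dynamic program of~\cite{DKL} advances a global clock and records the positions of all jobs in transit, so its number of states is exponential in the transit times. We use no global clock. Trajectories never cross inside a segment, and so we can list the operations in an order that is chronological at each single node. Along this order it suffices to remember some counters and the last operation on each segment. The proof is in Appendix~\ref{app:dp}.

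\appendix

\section{Proofs of Section~\ref{sec:hard}:\newline Inapproximability of bidirectional scheduling}\label{app:hard}

We first prove the hardness of a labeling problem, then translate it into a unit instance, and finally add the deadline gadgets. We allow negative node numbers and shift them at the end.

\subsubsection*{Labeling problem.}

An instance has rows $a=1,\dots,A$ and columns $c=1,\dots,B$, together called \emph{lines}. Each row $a$ has a \emph{first column} $f_a\in\{1,\dots,B\}$, and the pairs $(a,c)$ with $c\ge f_a$ are the \emph{entries}. Each line $\ell$ has an integer \emph{budget} $\sigma_\ell\ge0$ and an \emph{initial bit} $b_\ell$, which is $0$ for columns. A \emph{labeling} assigns a bit to every entry. The \emph{word} of a line consists of its initial bit followed by the labels of its entries in order. A \emph{change} is a pair of consecutive bits that differ. The labeling is \emph{valid} if the word of every line $\ell$ has at most $\sigma_\ell$ changes.

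\begin{lemma}\label{lem:label}
It is $\NP$-hard to decide whether a valid labeling exists, even for polynomially bounded budgets.
\end{lemma}
\begin{proof}
We reduce from \textsc{Vertex Cover}~\cite{Karp}. Let a graph $(V,E)$ and $k\le|V|$ be given. Each vertex $v$ gets a \emph{group} of consecutive columns $(v,e)$, one for each edge $e\ni v$. We put a \emph{separator} column before, between and after the groups, so $B=2|E|+|V|+1$.

The \emph{main rows} are a cover row $*$ with budget $2k$, and a row $e$ with budget $2$ for each edge $e$. They have first column $1$ and initial bit~$0$. For a main row $\alpha$ and a column $c$, define
\[
\pi(\alpha,c)=\begin{cases}1&\text{if $c=(v,e)$ and $\alpha\in\{*,e\}$,}\\0&\text{otherwise.}\end{cases}
\]
Each main row $\alpha$ is the middle row of its own block of $2B+1$ consecutive rows. For $c=1,\dots,B$, the two rows at distance $B+1-c$ from $\alpha$ have first column $c$, initial bit $\pi(\alpha,c)$ and budget~$0$. These rows must be labeled with their initial bit throughout, so only the labels $y(\alpha,c)$ of the main rows can be chosen. Within the block of $\alpha$, column $c$ reads
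\[
\pi(\alpha,1),\dots,\pi(\alpha,c),\;y(\alpha,c),\;\pi(\alpha,c),\dots,\pi(\alpha,1).
\]
We say that $c$ \emph{deviates} in $\alpha$ if $y(\alpha,c)\ne\pi(\alpha,c)$. Let $\beta_c$ be the number of changes in column $c$ when $y=\pi$. Each deviation adds exactly two changes. We give separators the budget $\beta_c$ and all other columns the budget $\beta_c+2$. Thus separators may not deviate, and every other column may deviate once.

Let $U$ be a vertex cover with $|U|\le k$. Let column $(v,e)$ deviate in row $e$ if $v\in U$, and in row $*$ otherwise. Then the cover row is $1$ exactly on the groups of $U$, so it has at most $2k$ changes. Each edge row contains at most one~$1$. The labeling is valid.

Conversely, consider a valid labeling. Separators are $0$ in all main rows, so a main row has at least two changes for each group in which it contains a~$1$. Hence the set $U$ of vertices whose group contains a $1$ in the cover row has size at most $k$. An edge row $e$ contains a $1$ in at most one group, so $y(e,(v,e))=0$ for some $v\in e$. Column $(v,e)$ then deviates in row $e$, and therefore not in row~$*$. This means that $v\in U$, so $U$ is a vertex cover.
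\end{proof}

\subsubsection*{Line jobs.}

Fix an instance of the labeling problem. Let $\sigma=\max\{1,\max_\ell\sigma_\ell\}$, let $L\ge\sigma$ be an integer to be chosen later, and put
\[
D=L+1,\qquad t_{ac}=2D(a+c),\qquad T=2D(A+B+1).
\]
Every line becomes a job of a unit instance. The letter $a$ always denotes a row and $c$ a column.
\begin{itemize}\itemsep0pt
\item Row $a$ is a rightbound job. It is released at time $r_a=t_{af_a}-1$ at node $r_a-4Da-b_a$.
\item Column $c$ is a leftbound job. It is released at time $r_c=0$ at node $4Dc$.
\end{itemize}
The route of line $\ell$ has $T-r_\ell+\lambda_\ell$ segments, where $\lambda_\ell\in\{0,\dots,L\}$ is chosen later. In particular, no line job completes before time~$T$.

In an integral schedule, let $w_\ell(t)$ be the number of steps that job $\ell$ has waited up to time $t$. We call $o_\ell(t)=b_\ell+w_\ell(t)$ its \emph{offset}. While the jobs are under way, their positions are $x_a(t)=t-4Da-o_a(t)$ and $x_c(t)=4Dc-t+o_c(t)$. Hence
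\begin{equation}\label{eq:gap}
x_c(t)-x_a(t)=2(t_{ac}-t)+o_a(t)+o_c(t).
\end{equation}

\begin{lemma}\label{lem:lines}
\begin{enumerate}\itemsep0pt
\item[(a)] If there is a valid labeling, then the line jobs have an exclusive schedule with $W_\ell\le\sigma_\ell$ for all $\ell$.
\item[(b)] If the line jobs have a feasible integral schedule with $w_\ell(T)\le\sigma_\ell$ for all $\ell$, then there is a valid labeling.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $[t_{ac},t_{ac}+D]$ the \emph{window} of $(a,c)$. The windows of the entries of one line are disjoint, occur in the order of the entries, and lie between the release of its job and time~$T$.

(a) For each entry $(a,c)$ of line $\ell$ whose label differs from the preceding bit in the word of $\ell$, let job $\ell$ wait in the step $[t_{ac}-1,t_{ac}]$. In all other steps it moves. Then $W_\ell\le\sigma_\ell$, and all offsets lie in $[0,D]$. Throughout the window of an entry $(a,c)$, both $o_a$ and $o_c$ are congruent to its label modulo~$2$.

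Two row jobs are never at the same node at the same time, because $t-x_a(t)\in[4Da,4Da+D]$. So they never share a cell, and the same holds for two column jobs. Suppose that jobs $a$ and $c$ use the same cell in step $[t,t+1]$. Then $x_c(t)-x_a(t)=1$, and \eqref{eq:gap} gives $o_a(t)+o_c(t)=2(t-t_{ac})+1$. The two offsets thus have different parities, and $t_{ac}\le t<t_{ac}+D$. If $c\ge f_a$, this contradicts the previous paragraph. If $c<f_a$, then $t<t_{ac}+2D-1\le r_a$, so job $a$ has not been released.

(b) Up to time $T$ all offsets lie in $[0,D]$. Let $(a,c)$ be an entry. By \eqref{eq:gap}, the difference $x_c-x_a$ is nonnegative at the start of the window and nonpositive at its end. It decreases by at most $2$ per step. It cannot drop from $1$ to $-1$ in one step, because the two jobs would then use the same cell. So it is $0$ at some integer time in the window. At that time $o_a$ and $o_c$ have the same parity by \eqref{eq:gap}, and we label $(a,c)$ with this parity.

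The word of line $\ell$ now lists the parities of $o_\ell$ at increasing times in $[r_\ell,T]$. Every change requires a waiting step, so there are at most $w_\ell(T)\le\sigma_\ell$ changes.
\end{proof}

\subsubsection*{Deadline gadget.}

Now let $\lambda_\ell=L$ for all $\ell$. Let $X_\ell$ be the node that job $\ell$ reaches after $T-r_\ell$ moves, that is,
\[
X_a=T-4Da-b_a,\qquad X_c=4Dc-T.
\]
The gadget of row $a$ has a leftbound job $(h,\delta)$ for each $h\in\{1,\dots,L\}$ and $\delta\in\{0,1\}$. This job is released at time $T+\sigma_a+h+\delta$ and travels from node $X_a+h$ to node $X_a$. The gadget of column $c$ is the mirror image: its job $(h,\delta)$ is released at time $T+\sigma_c+h+\delta$ and travels from $X_c-h$ to $X_c$.

\begin{lemma}\label{lem:deadline}
\begin{enumerate}\itemsep0pt
\item[(a)] An exclusive schedule of the line jobs with $W_\ell\le\sigma_\ell$ for all $\ell$ remains exclusive when the gadget jobs are added and run without waiting.
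\item[(b)] Every feasible integral schedule with total waiting time $W<L/2$ satisfies $w_\ell(T)\le\sigma_\ell$ for all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Gadget jobs run only after time $T$. From time $T$ on, job $\ell$ and the jobs of its gadget stay within distance $L$ of $X_\ell$. The nodes $X_\ell$ are pairwise at least $4D-1>2L$ apart. For a row and a column, this follows from $X_a-X_c=2T-4D(a+c)-b_a\ge4D-1$. It therefore suffices to consider one line with its own gadget, and by symmetry we take a row~$a$.

Along the trajectory of job $(h,\delta)$, time plus position is the constant $T+X_a+\sigma_a+2h+\delta$. These constants are distinct, so no two gadget jobs share a cell. Job $a$ reaches node $X_a+h$ by time $T+\sigma_a+h$. It has thus left the route of $(h,\delta)$ when that job is released.

(b) Suppose that $w_\ell(T)>\sigma_\ell$. By symmetry we may assume that $\ell$ is rightbound, and we write $X=X_\ell$. The job leaves node $X$ at a time $T+d$ with $\sigma_\ell<d\le W$. For integers $t\in[T+d,C_\ell]$ define
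\[
\varphi(t)=(t-T)+(x_\ell(t)-X)-\sigma_\ell .
\]
This function grows by $2$ when the job moves and by $1$ when it waits. It starts at $d-\sigma_\ell\in[1,W]$, and $L$ moves remain, so it ends at a value of at least $2L+1$.

Fix an integer $h$ with $W/2\le h\le L$. Both $2h$ and $2h+1$ lie between the first and the last value of $\varphi$. Suppose that $\varphi$ skips $2h+\delta$ for some $\delta\in\{0,1\}$. Then job $\ell$ moves from a node $x\ge X$ to $x+1$ in a step $[t,t+1]$ with $\varphi(t)=2h+\delta-1$. It has made $x-X$ moves since time $T+d$, so $\varphi(t)\ge1+2(x-X)$. This gives $x+1\le X+h$, so the segment lies on the route of job $(h,\delta)$. If that job never waits, it leaves node $x+1$ at time
\[
T+\sigma_\ell+h+\delta+(X+h-x-1)=t,
\]
and it uses the same cell as job~$\ell$. This is infeasible.

Hence, for each such $h$, either one of the jobs $(h,0)$ and $(h,1)$ waits, or $\varphi$ takes both values $2h$ and $2h+1$. In the latter case job $\ell$ waits in the step between these values. Different $h$ account for different units of waiting time, and there are at least $L-W/2$ choices of~$h$. So $W\ge L-W/2$, which contradicts $W<L/2$.
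\end{proof}

\subsubsection*{Construction.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance of the labeling problem from Lemma~\ref{lem:label}, and let $q=A+B$.

(a) Choose $L=(6q\sigma)^{\lceil1/\eps\rceil}$ and $\lambda_\ell=L$. The unit instance consists of the line jobs and all deadline gadgets. It has $n=q(2L+1)$ jobs, so $L\le n\le3qL$ and $n^\eps\ge6q\sigma$.

If a valid labeling exists, Lemmas~\ref{lem:lines}(a) and~\ref{lem:deadline}(a) give an exclusive schedule with total waiting time at most $q\sigma\le n^\eps$. If none exists, Lemmas~\ref{lem:lines}(b) and~\ref{lem:deadline}(b) show that every feasible integral schedule has total waiting time at least $L/2\ge n/(6q)\ge n^{1-\eps}$. Lemma~\ref{lem:scale} transfers both bounds, multiplied by $\rho$, to processing time $p$ and transit time~$\tau$.

(b) Choose $L=\sigma$ and $\lambda_\ell=\sigma-\sigma_\ell$, and use only the line jobs. Then $C_\ell=T+\sigma-\sigma_\ell+W_\ell$. So the makespan is at most $T+\sigma$ exactly when $W_\ell\le\sigma_\ell$ for all~$\ell$. By Lemmas~\ref{lem:scale} and~\ref{lem:lines}, the scaled instance has a schedule of makespan at most $\rho(T+\sigma)$ if and only if a valid labeling exists.

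In both cases all node numbers and release dates are $O(qL)$ in absolute value, which is polynomial for fixed~$\eps$. Shifting the node numbers gives a path with segments $1,\dots,m$.
\end{proof}

\section{Proofs of Section~\ref{sec:three}:\newline Hardness of restricted compatibilities}\label{app:three}

Let a graph with vertices $1,\dots,N$ and edge set $E$ be given. It is $\NP$-hard to compute the minimum number of edges left uncut by a bipartition of the vertices~\cite{GJS}.

We set $p=0$, $\tau_1=\tau_3=1$ and $\tau_2=P-1$, where $P=12N+4$. All opposing jobs are compatible on segment~$2$, so this segment imposes no conflicts. Every job has a \emph{lane}, $\lA$ or $\lB$, on each of the outer segments $1$ and~$3$. Opposing jobs are compatible on an outer segment exactly if their lanes there differ. A job that visits only one outer segment has the same lane on both. On an outer segment, a job is \emph{entering} if it heads towards segment $2$, and \emph{leaving} otherwise.

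\subsubsection*{Slots.}

There are \emph{rounds} $k=0,\dots,6N$. Round $k$ takes place on segment $1$ if $k$ is even and on segment $3$ if $k$ is odd. In each lane it has a \emph{slot} at every \emph{position} $o\in\{0,\dots,P-1\}$, namely the step that starts at time $kP+o$. A job that enters at position $o$ of round $k$ and crosses segment $2$ at once reaches the other outer segment at position $o$ of round $k+1$.

For each vertex $a$, round $k$ contains the following slots.
\begin{itemize}\itemsep0pt
\item In lane $\lA$, position $6a$ is \emph{free} and position $6a+2$ is \emph{reserved} for entering jobs.
\item In lane $\lB$, position $6a+k$ is free and position $6a+k+1$ is reserved for entering jobs.
\end{itemize}
All other slots are reserved for leaving jobs. At each reserved slot we release $Z$ \emph{blocking jobs} in its lane and direction, which cross only this segment. The number $Z$ is chosen below.

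A \emph{setting} assigns a bit to each free slot, where $1$ opens it for entering jobs and $0$ opens it for leaving jobs. We write $x_{a,k}$ and $y_{a,k}$ for the bits of the free slots of vertex $a$ in round $k$ in lanes $\lA$ and $\lB$. Reserved slots are open for their direction. Given a setting, let each job take the first available slot that is open for it in its lane, and let it cross segment $2$ without delay. We call the resulting waiting time the \emph{cost} of the job.

\subsubsection*{Local jobs and through jobs.}

A \emph{local job} is released at a free slot and crosses only that segment. Let $z$ be the bit of the slot. In lane $\lA$, an entering local job costs $2(1-z)$ and a leaving one costs $z$. In lane $\lB$, an entering local job costs $1-z$ and a leaving one costs $2z$. In either lane, one or two local jobs therefore add $z$ or $-z$, as we wish, plus a constant to the total cost.

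A \emph{through job} is released at a free slot with bit $z$ in a round $k<6N$ and crosses all three segments. We use four kinds. In each case the cost depends only on $z$ and on one bit $z'$ of round $k+1$.
\begin{center}\small
\begin{tabular}{@{}cllllc@{}}
\toprule
kind & lanes & round & $z$ & $z'$ & cost\\
\midrule
1 & $\lA$, then $\lA$ & any $k$ & $x_{a,k}$ & $x_{a,k+1}$ & $zz'+3(1-z)$\\
2 & $\lB$, then $\lB$ & any $k$ & $y_{a,k}$ & $y_{a,k+1}$ & $(1-z)(1+2z')$\\
3 & $\lA$, then $\lB$ & $k=1$ & $x_{a,1}$ & $y_{a,2}$ & $(1-z)(2+2z')$\\
4 & $\lA$, then $\lB$ & $k=6(a-b)-1$, $a>b$ & $x_{a,k}$ & $y_{b,k+1}$ & $2zz'+2(1-z)$\\
\bottomrule
\end{tabular}
\end{center}
To verify the costs, let $o$ be the position of the release. The job enters at $o$ if $z=1$. Otherwise it enters at $o+2$ (kinds 1, 3, 4) or at $o+1$ (kind~2). In round $k+1$ the following happens.
\begin{enumerate}\itemsep0pt
\item The free slot is at $o$. A job that arrives there leaves at $o+z'$. A job that arrives at $o+2$ leaves at $o+3$.
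\item The free slot is at $o+1$. A job that arrives at $o$ leaves at once. A job that arrives at $o+1$ leaves at $o+1+2z'$.
\item The free slot is at $o+2$. A job that arrives at $o$ leaves at once. A job that arrives at $o+2$ leaves at $o+2+2z'$.
\item The free slot of $b$ is at $6b+k+1=o$. A job that arrives there leaves at $o+2z'$. A job that arrives at $o+2$ leaves at once.
\end{enumerate}
All positions used here and by the local jobs are at most $12N+2<P$.

\subsubsection*{Construction.}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $K=|E|+1$. For each vertex $a$ and each $k<6N$, we release $2K$ jobs of kind~1 and $K$ jobs of kind~2. For each vertex we release $K$ jobs of kind~3. For each edge $\{a,b\}$ with $a>b$ we release one job of kind~4.

The coefficient of $zz'$ in the four costs is $1$, $-2$, $-2$ and $2$. In the indicator $[z=z']$ it is $2$, and in $[z\ne z']$ it is $-2$. We correct the linear terms with polynomially many local jobs, so that the total cost of a setting becomes
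\[
\Gamma+K\Phi+\sum_{\{a,b\}\in E,\;a>b}\bigl[x_{a,6(a-b)-1}=y_{b,6(a-b)}\bigr].
\]
Here $\Gamma$ is a known, polynomially bounded integer, and
\[
\Phi=\sum_{a}\sum_{k<6N}\bigl([x_{a,k}=x_{a,k+1}]+[y_{a,k}\ne y_{a,k+1}]\bigr)+\sum_a[x_{a,1}\ne y_{a,2}].
\]
We have $\Phi=0$ exactly if there are bits $\xi_1,\dots,\xi_N$ with $y_{a,k}=\xi_a$ for all $k$, with $x_{a,k}=\xi_a$ for odd $k$, and with $x_{a,k}=1-\xi_a$ for even $k$. In that case the sum over the edges counts the edges that $\xi$ leaves uncut. Since $K>|E|$, the minimum cost of a setting is $\Gamma$ plus the minimum number of uncut edges.

Put $Z=\Gamma+|E|+1$. We claim that the minimum cost of a setting equals the minimum total waiting time. Every setting gives a feasible schedule in which no blocking job waits and every other job waits exactly its cost. So an optimal integral schedule has total waiting time less than~$Z$.

In such a schedule, each reserved slot is used by one of its blocking jobs, and hence by no opposing job of that lane. Give a free slot the bit $1$ exactly if an entering job uses it. Then no job uses a slot that is not open for it in this setting. Every job therefore waits at least its cost, which proves the claim.

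All numbers are polynomially bounded. The compatibility type of a job is determined by its direction and its two lanes. Only jobs of kinds 3 and 4 change lanes. They start in odd rounds, so they are all leftbound, and they all change from $\lA$ to $\lB$. This leaves at most five types.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let $\OPT$ be the minimum total completion time of the instance above. Choose a polynomially bounded integer $\Lambda>n\cdot\OPT$. Multiply all release dates and transit times by $\Lambda$, set $p=1$, and call the new optimum $\OPT'$. Every feasible schedule stays feasible when $p$ is lowered to~$0$, so $\OPT'\ge\Lambda\OPT$.

Conversely, number the jobs $0,\dots,n-1$, take an optimal integral schedule $S$ of the old instance, and put $S'_{ij}=(\Lambda+n)S_{ij}+j$. Different jobs get different integer start times, which gives condition~3. A gap of at least $\tau_i\ge1$ between two start times becomes a gap of at least $(\Lambda+n)\tau_i-(n-1)\ge\Lambda\tau_i+1$, which gives conditions 2 and~4. Condition~1 is clear. Moreover $C'_j\le(\Lambda+n)C_j$, so $\OPT'<\Lambda(\OPT+1)$. Hence $\OPT=\lfloor\OPT'/\Lambda\rfloor$.
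\end{proof}

\section{Proofs of Section~\ref{sec:dp}:\newline A dynamic program for arbitrary transit times}\label{app:dp}

Write $\rho_i=p+\tau_i$. A segment with $\rho_i=0$ takes no time and imposes no constraint, so we contract it. A job whose route disappears completes at its release date. From now on, $\rho_i>0$ for all~$i$.

A \emph{class} consists of all jobs with the same direction and the same route. There are at most $2m^2$ classes, and we number the jobs of each class in order of their release dates. Let
\[
\mathcal T=\Bigl\{r_j+\mu p+\sum_{i=1}^m\nu_i\tau_i \;:\; j\text{ a job},\ \mu\in\{0,\dots,nm\},\ \nu_i\in\{0,\dots,n\}\Bigr\}.
\]

\begin{lemma}\label{lem:normal}
For either objective there is an optimal schedule with all start times in $\mathcal T$, together with a linear order of the operations of each segment, such that:
\begin{enumerate}\itemsep0pt
\item[(S1)] The jobs of each class appear in the order of their numbers.
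\item[(S2)] Each operation on segment $i$ starts at least $p$ after its predecessor in the order if both have the same direction, and at least $\rho_i$ after it otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal schedule. For each class and segment, reassign the start times to the jobs in sorted order. Conditions 3 and 4 and the objective are unaffected. Conditions 1 and 2 are preserved, because a componentwise inequality between two lists survives sorting both lists. Now order the operations of each segment by start time, breaking ties so that (S1) holds. Then (S2) holds by feasibility.

Keep these orders fixed, and start every operation as early as (S2) and conditions 1 and 2 allow. These constraints are acyclic, since a cycle could contain only constraints of length zero, and those follow the order of a single segment. The new schedule is feasible and no worse. Each start time is now a release date plus the length of a chain of distinct operations, where an operation on segment $i$ contributes $p$ or $p+\tau_i$. So it lies in~$\mathcal T$.
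\end{proof}

An operation on segment $i$ with start time $S$ has a \emph{stamp} at each end of the segment. At the node where it enters, it is a \emph{departure} with stamp $S$. At the other node it is an \emph{arrival} with stamp $S+\rho_i$. At a given node we compare operations by stamp, and among equal stamps we put arrivals before departures. We call this the \emph{node order}. It may have ties.

We observe that an order of a segment satisfying (S2) is nondecreasing in the node order at both ends of the segment. This is clear for consecutive operations of the same direction. Suppose that an operation with start time $S$ is followed by an opposing one. At one node, an arrival with stamp $S+\rho_i$ is followed by a departure with stamp at least $S+\rho_i$. At the other node, the stamp $S$ is followed by a stamp of at least $S+2\rho_i>S$.

A list of all operations, with start times, is \emph{admissible} if its restriction to each segment satisfies (S1) and (S2) and the following holds.
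\begin{enumerate}
\item[(S3)] If $(i,j)$ is the first operation of job $j$, then $S_{ij}\ge r_j$. Otherwise, the previous operation $(i',j)$ of the job is listed before $(i,j)$, and $S_{ij}$ is at least the stamp, at the common node of $i$ and $i'$, of the last operation of segment $i'$ listed before $(i,j)$.
\end{enumerate}

\begin{lemma}\label{lem:list}
Every admissible list defines a feasible schedule. The schedule of Lemma~\ref{lem:normal} is defined by an admissible list.
\end{lemma}
\begin{proof}
Consider an admissible list. Conditions 3 and 4 follow from (S2), because between two opposing operations on a segment the direction changes at least once. Condition~1 is part of (S3). By the observation above, the last stamp mentioned in (S3) is at least the stamp $C_{i'j}$ of $(i',j)$. This gives condition~2.

Now take the schedule and the orders of Lemma~\ref{lem:normal}. By the observation, the orders of segments $i$ and $i+1$ can be merged into a list $Q_i$ that is nondecreasing in the node order at node~$i$. We build one list that contains every $Q_i$ as a sublist. Start with the order of segment~$1$. Suppose that the operations of segments $1,\dots,i$ have been listed. The current list and $Q_i$ have only the operations of segment $i$ in common, and they agree on their order. So we can insert the operations of segment $i+1$ as $Q_i$ prescribes.

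The final list satisfies (S1) and (S2). For (S3), let $(i',j)$ and $(i,j)$ be consecutive operations of a job. At their common node, the first is an arrival with stamp $C_{i'j}$ and the second is a departure with stamp $S_{ij}\ge C_{i'j}$. The first is thus strictly smaller in the node order, and it is listed earlier. Finally, every operation of segment $i'$ listed before $(i,j)$ has stamp at most $S_{ij}$ at this node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
By Lemmas~\ref{lem:normal} and~\ref{lem:list}, it suffices to find a best admissible list with start times in $\mathcal T$. We build the list by appending one operation at a time. The \emph{state} of a partial list records
\begin{itemize}\itemsep0pt
\item for each segment and class, the number of operations listed so far, and
\item for each segment, the direction and start time of its last listed operation, if there is one.
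\end{itemize}
By (S1), the counters determine which operations have been listed, and which one is next for each segment and class. So the state determines whether this operation may be appended with a given start time under (S2) and (S3). It also determines the resulting state.

There are at most $(n+1)^{2m^3}(2|\mathcal T|+1)^m$ states, and each has at most $2m^3|\mathcal T|$ successors. Since $|\mathcal T|\le n(nm+1)(n+1)^m$, the state graph has size $n^{O(m^3)}$. It is acyclic, because each transition increases a counter. Give a transition the cost $C_j$ if it appends the last operation of job $j$, and the cost $0$ otherwise. A shortest path from the empty state to a state with all operations listed minimizes the total completion time. A path whose largest cost is smallest minimizes the makespan.
\end{proof}

\end{document}
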